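\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mE}{\mathbb{E}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sign}

\begin{document}
\title{The sharp small ball inequality for long sums in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How concentrated can a sum of $n$ independent random vectors be, given upper bounds on the probability that each summand falls in a set of diameter less than one? We show that if these bounds lie in $[\delta,1/2]$ and $n\ge n_0(\delta)$, then the answer in every normed space is exactly the answer on the real line. This proves a conjecture of Leader and Radcliffe (1994) for all $n$ beyond an absolute constant, and answers a question of Jones (1978) affirmatively for long sums. Both were previously known up to a factor $1+o(1)$ in a fixed finite-dimensional space. We also show that the question of Jones has a negative answer for three summands.
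\end{abstract}

\section{Introduction}

Adding independent random vectors spreads out their mass. A basic problem about small ball probabilities is to find the least possible amount of spreading when nothing is known about the summands except how concentrated each of them is. Li and Madiman \cite{LM} showed that distribution-free small ball inequalities in very general spaces can be derived from extremal combinatorics. Their comparisons are built on two summands. They raise the problem of treating more summands, and of identifying extremizers for questions of Littlewood--Offord type in general settings. In this paper we identify the extremal distributions for long sums in an arbitrary normed space.

To state the problem, let $X$ be a random vector in a separable real normed space $V$, and put
$$
Q(X)=\sup\{\mP(X\in F): F\text{ is a Borel set},\ \diam F<1\}.
$$
(Open sets of diameter at most $1$ give the same supremum.) We want the largest value of $Q(X_1+\cdots+X_n)$ over independent vectors with $Q(X_i)\le\alpha_i$. There is a natural candidate on the line. Let $U_l$ be uniform on $\{1,\dots,l\}-\frac{l+1}2$. For $0<\alpha\le 1$ and $k=\lfloor1/\alpha\rfloor$, let $Y(\alpha)$ be the mixture $U_L$, where $L$ takes values in $\{k,k+1\}$ and $\mE L^{-1}=\alpha$. Our main result, Theorem~\ref{thm:main}, is the following: {\it For every $\delta>0$ there is $n_0(\delta)$ such that, if $n\ge n_0(\delta)$ and $X_1,\dots,X_n$ are independent random vectors in any separable normed space with $Q(X_i)\le\alpha_i$, where $\delta\le\alpha_i\le1/2$, then}
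\begin{equation}\label{eq:main}
Q(X_1+\cdots+X_n)\le \mP\big(Y_1+\cdots+Y_n\in\{0,\tfrac12\}\big).
\end{equation}
Here and below the $Y_i$ are independent and distributed as $Y(\alpha_i)$. Equality holds for $X_i=Y_i$. We now describe the background of this inequality from several directions.

\medskip\noindent{\bf Concentration functions.}
On the real line, the inequalities of Kolmogorov--Rogozin \cite{Rog} and Kesten \cite{Kes} bound the concentration of a sum up to constant factors. Leader and Radcliffe \cite{LR} proved \eqref{eq:main} on the line for $\alpha_i=1/k$, and Ju\v skevi\v cius \cite{Jus} extended it to arbitrary $\alpha_i$. Concentration at a single point leads to a different problem with different extremizers; see \cite{Kur}.

\medskip\noindent{\bf The Littlewood--Offord problem.}
If each $X_i$ is uniform on two points at distance at least $1$, then
\begin{equation}\label{eq:kleitman}
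Q(X_1+\cdots+X_n)\le 2^{-n}\binom{n}{\lfloor n/2\rfloor}.
\end{equation}
This is due to Erd\H os \cite{Erd} on the line and to Kleitman \cite{Kle} for vectors. Kleitman's proof works in every normed space, as noted in \cite{Jon}. For sets of larger diameter in a fixed Euclidean space, see \cite{FF,TV}.

\medskip\noindent{\bf The problems of Jones and of Leader and Radcliffe.}
Jones \cite[Question 1]{Jon} asked whether \eqref{eq:main} holds with $\alpha_i=1/k$ when each $X_i$ is uniform on $k>3$ points of a Banach space at mutual distances at least $1$. Leader and Radcliffe \cite[Conjecture 13]{LR} conjectured that \eqref{eq:kleitman} holds in every normed space under the sole assumption $Q(X_i)\le1/2$. This does not follow from Kleitman's theorem by mixing. For instance, the uniform distribution on the vertices and the center of a unit equilateral triangle has $Q=1/2$, but its center is at distance less than $1$ from every other atom.

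The closest earlier work is that of Ju\v skevi\v cius and Kurauskas \cite{JK}. They proved \eqref{eq:main} for distributions supported near a common line. For general distributions and $\alpha_i=\alpha$, they proved it up to a factor $1+o(1)$ that depends on $\alpha$, on the dimension and on the norm. They also showed that \eqref{eq:main} fails for $n=2$ and $\alpha_i=3/8$, and left open whether it always holds when the $1/\alpha_i$ are integers. Theorem~\ref{thm:main} removes the error factor together with all dependence on the space. Theorem~\ref{thm:counter} shows that \eqref{eq:main} fails for $n=3$ in the setting of Jones, so some lower bound on $n$ is needed. We do not compute $n_0(\delta)$, and the Leader--Radcliffe conjecture remains open for $n<n_0(1/2)$.

\medskip\noindent{\bf Sperner theory.}
The right side of \eqref{eq:main} is an average of the densities of middle layers in products of chains, and these layers are the largest antichains \cite{BTK}. The proofs in \cite{LR,Jus,JK} use this after decomposing each distribution into uniform distributions on sets whose points are pairwise far apart. In a general normed space the graph of far pairs can be any graph, and suitable decompositions into cliques need not exist.

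\medskip
Our method is to decompose into directed paths instead. The Gallai--Milgram theorem supplies the right number of paths for every orientation of every graph. The difficulty is that a path may double back on itself. We show that a set carrying mass of order $n^{-1/2}$ determines a preferred orientation of almost all far pairs, and we prove an exact Sperner-type inequality for products of correctly oriented paths. A fixed point argument then produces a decomposition in which the badly oriented products are outweighed by products where that inequality is strict.

Section~\ref{sec:comb} translates the problem into combinatorics. Section~\ref{sec:str} finds the orientation, and Section~\ref{sec:chain} proves the Sperner-type inequality. Sections~\ref{sec:box} and~\ref{sec:norm} treat products of paths and general distributions, respectively. Section~\ref{sec:tight} discusses tightness, and Section~\ref{sec:app} records applications.

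\section{A combinatorial reformulation}\label{sec:comb}

Let $H_1,\dots,H_n$ be graphs on finite sets $\Omega_1,\dots,\Omega_n$, and let $\mu$ be the uniform probability measure on $\prod_i\Omega_i$. An {\it arc} in coordinate $i$ is an ordered pair $e=(a,b)$ of adjacent vertices of $H_i$. We put $\chi_e(x)=1_{\{x_i=a\}}-1_{\{x_i=b\}}$. A real function of the form $g(x)=\sum_jg_j(x_j)$ is {\it additive}, and its {\it weight} on $e$ is $g[e]=g_i(b)-g_i(a)$.

A set $S\subseteq\prod_i\Omega_i$ is {\it admissible} if, for every $i$ and every arc $e=(a,b)$ in coordinate $i$, there is an additive function $g_e$ not depending on $x_i$ such that
\begin{equation}\label{eq:adm}
g_e>0\text{ on }S\cap\{x_i=a\},\qquad g_e<0\text{ on }S\cap\{x_i=b\}.
\end{equation}

\begin{prop}\label{prop:equiv}
A set $S$ is admissible if and only if there are a normed space $V$ and maps $u_i:\Omega_i\to V$ that send adjacent vertices to points at distance at least $1$, such that $\{\sum_iu_i(x_i):x\in S\}$ has diameter less than $1$. One may take $V=\ell_\infty^d$, where $d$ is the total number of edges.
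\end{prop}

\begin{proof}
Given such maps and an arc $(a,b)$ in coordinate $i$, choose a functional $\varphi$ of norm one with $\varphi(u_i(b)-u_i(a))\ge1$. Let $g(x)=\sum_{j\ne i}\varphi(u_j(x_j))$. If $x,y\in S$, $x_i=a$ and $y_i=b$, then $1+g(y)-g(x)<1$. Hence $g$ satisfies \eqref{eq:adm} after subtraction of a constant.

Conversely, choose one arc $e$ for each edge. For small $\varepsilon>0$, the additive function $\varepsilon g_e-\chi_e/2$ has weight $1$ on $e$ and maps $S$ into $(-1/2,1/2)$. Take these functions as the coordinates of $\sum_iu_i(x_i)$.
\end{proof}

For an admissible set we fix the functions $g_e$ so that reversing $e$ changes the sign of $g_e$. After a small perturbation, $g_e[f]\neq0$ whenever $e$ and $f$ lie in different coordinates. We define
$$
\sigma(e,f)=\sgn g_e[f],
$$
and call $(e,f)$ a {\it negative pair} if $\sigma(e,f)=-1$. Passing to subgraphs, or fixing some coordinates, preserves admissibility and $\sigma$.

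From here until the end of Section~\ref{sec:box}, the graphs are paths. Thus we work in a {\it box}
$$
G=\prod_{i=1}^n\{0,\dots,k_i-1\},\qquad 2\le k_i\le K,
$$
and use only the $N=\sum_i(k_i-1)$ upward arcs $(a,a+1)$. The integer $K$ is fixed. Asymptotic statements refer to arbitrary sequences of instances with $n\to\infty$, and are therefore uniform. The letters $c,C$ denote positive constants independent of $n$, which may change from line to line.

If $e=(a,a+1)$ lies in coordinate $i$ and $x_i=a$, then $x+e$ is the point obtained by raising $x_i$. Similarly, $x-e$ is defined when $x_i=a+1$. Let $S$ be admissible and let $x\le y$ be points of $S$, in the coordinatewise order. If $e=(x_i,y_i)$ is an arc, then $g_e(y)<g_e(x)$, so
\begin{equation}\label{eq:obs}
\sigma(e,f)=-1\text{ for some arc $f$ lying between $x$ and $y$.}
\end{equation}
In particular, $x$ and $x+e$ never both belong to $S$. In the same way, for arcs in different coordinates,
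\begin{equation}\label{eq:obs2}
x\in S\text{ and }x+e-f\in S\quad\Longrightarrow\quad\sigma(e,f)=1.
\end{equation}

\begin{lem}\label{lem:crude}
Every admissible $S\subseteq G$ satisfies $\mu(S)\le C/\sqrt n$. If $g$ is additive and each of $m$ coordinates contains an arc $f$ with $|g[f]|\ge\eta>0$, then $\mu(|g|\le r)\le C(1+r/\eta)/\sqrt m$.
\end{lem}

\begin{proof}
Select one arc in each of $m$ coordinates. Partition $G$ into cubes, by putting two points in the same cube if they differ only by exchanging endpoints of selected arcs. The cube containing a random point has dimension at least $m/K$, except with probability $e^{-cm}$. Apply \eqref{eq:kleitman} in each cube. For the first claim take $m=n$ and use Proposition~\ref{prop:equiv}. For the second, cover $[-r,r]$ by intervals of length $\eta/2$.
\end{proof}

The {\it level} of $x$ is $|x|=\sum_ix_i$. The sequence $p(t)=\mu(|x|=t)$ is symmetric and log-concave. We write $v$ for its variance and put
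$$
w(G)=\max_tp(t).
$$
By Hoeffding's inequality, the levels at distance at least $cn$ from $N/2$ have exponentially small total measure. We also need a standard local estimate.

\begin{lem}\label{lem:local}
Let $\rho(t)=\log\frac{p(t)^2}{p(t-1)p(t+1)}$ and fix $\tau>0$. For large $n$ and $\tau N\le t\le(1-\tau)N$,
$$
c\le p(t+1)/p(t)\le C,\qquad c/n\le\rho(t)\le C/n.
$$
Moreover, $w(G)=(1+o(1))(2\pi v)^{-1/2}$, and $\rho(t)=(1+o(1))/v$ for $t=N/2+O(1)$.
\end{lem}

\begin{proof}
Choose $\theta$ so that the distribution $q(s)\propto e^{\theta s}p(s)$ has mean $t$. Then $\theta$ is bounded, and $q$ is the law of a sum of $n$ independent bounded variables, with variance $v_\theta\asymp n$. Its centered characteristic function satisfies $|\phi(\xi)|\le e^{-cn\xi^2}$ on $[-\pi,\pi]$ and $\phi(\xi/\sqrt{v_\theta})\to e^{-\xi^2/2}$. Fourier inversion and dominated convergence give $q(t)=(1+o(1))(2\pi v_\theta)^{-1/2}$ and
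$$
\frac{q(t+1)-q(t-1)}{q(t)}=o(n^{-1/2}),\qquad
\frac{q(t+1)+q(t-1)}{q(t)}=2-\frac{1+o(1)}{v_\theta}.
$$
Tilting does not change $\rho$, so $\rho(t)=(1+o(1))/v_\theta$. Also $p(t+1)/p(t)=(1+o(1))e^{-\theta}$. Finally, $\theta=O(1/n)$ when $t=N/2+O(1)$, which gives the last two assertions.
\end{proof}

\section{The structure of dense admissible sets}\label{sec:str}

Let $S\subseteq G$ be admissible, and write $\nu=\mu(\,\cdot\mid S)$. We call $S$ {\it dense} if $\mu(S)\ge c/\sqrt n$. Applying Lemma~\ref{lem:crude} after fixing some coordinates, we see that a dense set satisfies
\begin{equation}\label{eq:marg}
\nu(E)\le C\mu(E)\quad\text{for every event $E$ depending on at most $2n/3$ coordinates.}
\end{equation}
A dense set is {\it regular} if $\nu(E)\le(1+o(1))\mu(E)$ whenever $E$ depends on $o(n)$ coordinates. By taking complements, we then have $\nu(E)=\mu(E)+o(1)$ for such events.

\begin{lem}\label{lem:reg}
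Let $S$ be dense and $\varepsilon>0$. By fixing at most $\varepsilon n$ coordinates one can obtain a box in which $S$ is regular and has density at least $\mu(S)$.
\end{lem}

\begin{proof}
Among the boxes obtained by fixing $m\le n/2$ coordinates, maximize $e^{-Am/n}$ times the density of $S$. Lemma~\ref{lem:crude} gives $m\le Cn/A$, which is at most $n\min(\varepsilon,1/4)$ for a large constant $A$. Fixing $j=o(n)$ further coordinates multiplies the density by at most $e^{Aj/n}=1+o(1)$.
\end{proof}

Normalize the functions $g_e$ by $\mE_\mu g_e^2=n$, so that $\sum_fg_e[f]^2\le Cn$. The next lemma says that $g_e$ is usually bounded on the part of $S$ where \eqref{eq:adm} applies.

\begin{lem}\label{lem:hug}
If $S$ is dense, then $\sum_e\mE_\nu|\chi_eg_e|\le Cn$.
\end{lem}

\begin{proof}
On $S$ we have $\sum_e|\chi_eg_e|=\sum_e\chi_eg_e$. Expand each $g_e$ into a constant and centered functions of single coordinates. Since $\chi_e$ is centered, this gives
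$$
\sum_e\chi_eg_e=\sum_iR_i(x_i)+\sum_{i<j}R_{ij}(x_i,x_j).
$$
The terms on the right are orthogonal in $L^2(\mu)$, and their squared norms add up to at most $2K\sum_e\mE_\mu g_e^2\le Cn^2$. Split the coordinates into four nearly equal groups. The right side is then a sum of six functions of norm at most $Cn$, each depending on two groups. Apply \eqref{eq:marg} to each of them.
\end{proof}

The {\it weight distribution} of an additive function $h$ is the law of $h[f]$ for a uniformly chosen arc $f$. The following dichotomy plays the role that a theorem of Hal\'asz \cite{Hal} plays in \cite{JK}.

\begin{lem}\label{lem:gap}
Let $h$ be additive, and suppose that $\mu(S\cap\{|h|\le D\})\ge c/\sqrt n$ for a constant $D$. If the weight distribution of $h$ converges weakly to a probability measure $\xi$, then either $\xi$ is the point mass at $0$, or $0$ is not in the support of $\xi$.
\end{lem}

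\begin{proof}
Suppose that neither holds. Then, for some $c_1>0$, at least $c_1n$ coordinates contain an arc with $|h[f]|\ge c_1$. Also, for each fixed $\eta>0$, there is a set $J$ of coordinates with $|J|\asymp n$ and $|J|\le c_1n/2$ such that each $j\in J$ contains an arc $f_j$ with $|h[f_j]|\le\eta$. Put
$$
h_1=-\frac12\sum_{j\in J}h[f_j]\chi_{f_j},\qquad h_0=h-h_1,\qquad r=\eta^{2/3}|J|^{1/2}.
$$
Lemma~\ref{lem:crude}, applied with the coordinates in $J$ fixed, and Chebyshev's inequality give
$$
\mu(S\cap\{|h_1|>r\})\le C\eta^{2/3}n^{-1/2}.
$$
Now partition $G$ into cubes using the arcs $f_j$, as in the proof of Lemma~\ref{lem:crude}. The function $h_0$ is constant on each cube. Apart from cubes of exponentially small total measure, $S$ has density at most $C|J|^{-1/2}$ in each. Outside $J$ the weights of $h_0$ are those of $h$, so $\mu(|h_0|\le r+D)\le C(r+D+1)n^{-1/2}$. Therefore
$$
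\mu(S\cap\{|h_0|\le r+D\})\le (C\eta^{2/3}+o(1))n^{-1/2}.
$$
The constants $C$ do not depend on $\eta$. For small $\eta$ the two estimates contradict the hypothesis.
\end{proof}

For a constant $B$, call an arc $e$ {\it $B$-good} if $\mE_\nu|\chi_eg_e|\le B$. By Lemma~\ref{lem:hug}, all but $Cn/B$ arcs are $B$-good. The weight distributions of the $g_e$ have bounded second moments, so they converge along subsequences.

\begin{lem}\label{lem:good}
If $S$ is regular and $e$ is $B$-good, then no subsequential limit of the weight distribution of $g_e$ has $0$ in its support.
\end{lem}

\begin{proof}
We have $\nu(\chi_e\ne0,\ |g_e|\le D)\ge2/K-B/D-o(1)$. So Lemma~\ref{lem:gap} applies, and it remains to exclude the point mass at $0$.

If that is the limit, there is a set $J$ of $o(n)$ coordinates, including that of $e$, outside which the weights of $g_e$ tend to $0$ uniformly. Write $g_e=g'+g''$, where $g'$ depends on the coordinates in $J$, and $g''$ is centered and depends on the others. Then $\mE_\mu (g'')^2=o(n)$. Splitting $g''$ into two halves and using \eqref{eq:marg}, we find that $g''/\sqrt n\to0$ in $\nu$-probability.

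On the other hand, $\mE_\mu(g')^2=(1+o(1))n$. Also $\mE_\mu(g')^4\le Cn^2$, because the coordinates are independent and uniform on at most $K$ values. The Paley--Zygmund inequality gives $\mu(|g'|\ge\sqrt n/2)\ge c$. Since $g'$ and $\chi_e$ are independent under $\mu$, regularity yields $\nu(\chi_e\ne0,\ |g'|\ge\sqrt n/2)\ge c$. Hence $\mE_\nu|\chi_eg_e|\ge c\sqrt n$, a contradiction.
\end{proof}

We can now show that the matrix $\sigma$ is close to a symmetric matrix of rank one.

\begin{prop}\label{prop:rank}
If $S$ is dense, there are signs $s(e)\in\{-1,1\}$ such that $\sigma(e,f)=s(e)s(f)$ for all but $o(n^2)$ pairs of arcs.
\end{prop}

\begin{proof}
It suffices to obtain at most $\varepsilon n^2$ exceptions, for each fixed $\varepsilon>0$, along a subsequence of any given sequence. By Lemma~\ref{lem:reg} we may assume that $S$ is regular. Take $B$ large, fix a $B$-good arc $e_0$, and put $s(f)=\sigma(e_0,f)$. We ignore the arcs in the coordinate of $e_0$.

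Let $e$ be $B$-good. By regularity, $\nu(\chi_e\chi_{e_0}\ne0)\ge c$. Hence, for large $D$, both $|g_e|$ and $|g_{e_0}|$ are at most $D$ on a positive proportion of $S$. Consider a subsequential limit of the joint law of $(g_{e_0}[f],g_e[f])$, and a point $(a,b)$ in its support. By Lemma~\ref{lem:good}, the support avoids both axes. The limiting weight distribution of $bg_{e_0}-ag_e$ has $0$ in its support, so by Lemma~\ref{lem:gap} it is the point mass at $0$. This applies to every sequence of $B$-good arcs. Hence there are signs $s'(e)$ such that, uniformly over $B$-good $e$,
\begin{equation}\label{eq:sprime}
\sigma(e,f)=s'(e)s(f)\quad\text{for all but $o(n)$ arcs $f$.}
\end{equation}

It remains to prove that $s'(e)=s(e)$ for all but $o(n)$ of the $B$-good arcs. Otherwise, along a subsequence, there are $cn$ of them with $s'(e)=-s(e)$ and $|g_{e_0}[e]|\le C$. For any fixed $R$, by \eqref{eq:sprime}, we can select $R$ of these arcs in different coordinates so that $\sigma(e,f)=-s(e)s(f)$ for any two of them. For each selected $e$, let
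$$
S_e=\{x+s(e)e:\ x\in S,\ |g_{e_0}(x)|\le D,\ x+s(e)e\text{ is defined}\}.
$$
For large $D$, regularity and Markov's inequality give $\mu(S_e)\ge c/\sqrt n$.

These sets are disjoint. Indeed, if $x+s(e)e=y+s(f)f$ with $x,y\in S$, then $g_e(y)-g_e(x)=-s(f)g_e[f]$ has sign $-s(e)$ by \eqref{eq:adm}, and so $\sigma(e,f)=s(e)s(f)$. However, all the $S_e$ lie in $\{|g_{e_0}|\le D+C\}$, which has measure at most $C/\sqrt n$ by Lemmas~\ref{lem:good} and~\ref{lem:crude}. This is impossible for large $R$.
\end{proof}

\section{A Sperner-type inequality}\label{sec:chain}

We shall count with random chains, as in Lubell's proof of Sperner's theorem \cite{Lub}. The construction below is the one behind the product theorem of Harper \cite{Har} and Hsieh--Kleitman \cite{HK}. We randomize the order of the coordinates to obtain two-sided bounds on the transition probabilities.

\begin{lem}\label{lem:chain}
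There is a Markov chain $\Gamma=(\gamma_0,\dots,\gamma_N)$ in $G$, moving up along arcs, such that each $\gamma_t$ is uniform on level $t$ and the following holds. For fixed $\tau>0$, large $n$, and $\tau N\le |x|=t\le(1-\tau)N$, each of
$$
\mP(\gamma_{t+1}=x+e\mid\gamma_t=x),\qquad \mP(\gamma_{t-1}=x-e\mid\gamma_t=x)
$$
lies in $[c/n,C/n]$ whenever the point in question is defined.
\end{lem}

\begin{proof}
We define the transition from level $t$ to level $t+1$ recursively. Let $q$ be the distribution of the level of the first $n-1$ coordinates. On level $t$, the last coordinate has law $\pi_t(b)\propto q(t-b)$, $0\le b<k_n$. Let $F_t$ be its distribution function. Then
$$
F_t(b-1)\le F_{t+1}(b)\le F_t(b).
$$
The second inequality follows from log-concavity of $q$. The first holds because the level of the other coordinates has law $q$ conditioned on $[t-k_n+1,t]$, which increases stochastically with $t$. If $x_n=b$, raise $x_n$ with probability
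$$
a_n=\frac{F_t(b)-F_{t+1}(b)}{\pi_t(b)}\in[0,1].
$$
Otherwise apply the transition for the first $n-1$ coordinates. Note that $a_n=0$ if $x_n$ cannot be raised, and $a_n=1$ if no other coordinate can. The new last coordinate has law $\pi_{t+1}$, and given its value the other coordinates are uniform on their level. So uniformity is preserved.

Say that $m$ is balanced for $x$ if $m$ exceeds a large constant and $\sum_{i\le m}x_i/\sum_{i\le m}(k_i-1)$ lies in $[\tau/2,1-\tau/2]$. We have
$$
F_t(b)-F_{t+1}(b)=\sum_{b'\le b<b''}\big(\pi_t(b')\pi_{t+1}(b'')-\pi_t(b'')\pi_{t+1}(b')\big).
$$
Applying this identity and Lemma~\ref{lem:local} at stage $m$ of the recursion gives $c/m\le a_m\le C/m$, provided that $m$ is balanced and $x_m$ can be raised.

Now order the coordinates at random, independently at each step. Fix $x$ as in the statement and a coordinate $i$ that can be raised. Given that $i$ has position $m$, it is raised with probability $\mE\big[a_m\prod_{l>m}(1-a_l)\big]$. A positive proportion of the coordinates of $x$ can be raised. By Hoeffding's inequality for sampling without replacement, the following hold except with probability $Ce^{-cm}$: every $l\ge m$ is balanced, and in every interval $(2^jm,2^{j+1}m]\subseteq[1,n]$, $j\ge0$, a proportion at least $c$ of the coordinates can be raised. On this event, $a_m\prod_{l>m}(1-a_l)$ is at most $(C/m)(m/n)^c$, and it is at least $c/n$ if $m\ge n/2$. Averaging over $m$ proves the bounds for forward steps. The backward probabilities differ from forward ones by the factor $p(t)/p(t-1)\asymp1$.
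\end{proof}

The hypothesis of the next result allows comparable pairs of points, and only excludes those that differ by exactly one step in a suitable coordinate.

\begin{prop}\label{prop:sperner}
Let $S\subseteq G$ be admissible, and let $T$ contain all but $o(n)$ arcs. Suppose that
\begin{equation}\label{eq:T}
\text{there are no $x\le y$ in $S$ such that $(x_i,y_i)\in T$ for some $i$.}
\end{equation}
Then $\mu(S)\le w(G)$ for large $n$. Suppose in addition that, for some arcs $e,f$ in different coordinates,
\begin{equation}\label{eq:strict}
\mu\{x\in S: x+e-f\text{ is defined and is not in }S\}\ge c/\sqrt n.
\end{equation}
Then $\mu(S)\le(1-n^{-4})w(G)$ for large $n$.
\end{prop}

\begin{proof}
Let $C_0\ge1$ be the upper constant in Lemma~\ref{lem:chain} for $\tau=1/4$. Put $\eta=10^{-4}$, $\beta=\eta/(5C_0)$ and $I=\{t:|t-N/2|\le\beta n\}$. Let $M$ be the number of $t\in I$ with $\gamma_t\in S$, and let $m=\mP(M=0)$. We show that repeated visits to $S$ are much less likely than no visit.

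\smallskip\noindent{\it Levels in $I$.}
For $s\ge1$, let $B_s$ be the set of points $u$ for which there are $x,y\in S$ with $x<u<y$, $|x|=|u|-1\in I$ and $|y|=|u|+s\in I$. Let $b_s=\mE|\Gamma\cap B_s|$. Fix such $u,x,y$, condition on $\gamma_t=u$, and expose the steps within $I$ one at a time, moving away from $u$. Call a step {\it stale} if its arc is not in $T$, or $x$ and $y$ differ in its coordinate, or its coordinate has occurred in a previously exposed step. Each step is stale with conditional probability at most $4C_0\beta+o(1)\le\eta$.

Among $r$ given steps, at least $q$ are stale with probability at most $2^r\eta^q$. If exactly $q$ are stale, then at least $r-2q$ are {\it single}, meaning that they lie in $T$ and their coordinate occurs only once among the $r$ steps.

If two successive visits to $S$ within $I$ occur at levels $t-1$ and $t+s$, then $s\ge1$ and $\gamma_t\in B_s$. By \eqref{eq:T}, none of the $s+1$ steps between the visits is single. Hence
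\begin{equation}\label{eq:extra}
\mE(M-1)_+\le\sum_{s\ge1}50^{-s-1}b_s.
\end{equation}

To bound $b_s$, condition again on $\gamma_t=u$. With probability at least $1-4\eta$, the two steps adjacent to $u$ are not stale, and the coordinate of each does not recur on its own side of $u$ within $I$. In this case $M=0$. Indeed, \eqref{eq:T} excludes the lower points by comparison with $y$ and the higher points by comparison with $x$, while $u\notin S$ because it is adjacent to $x$.

Next, suppose that $\gamma_{t+r}\in B_s$ for some $r\ge2s+2$. Compare $x$ with a point of $S$ lying $s$ levels above $\gamma_{t+r}$. By \eqref{eq:T}, at most $s+1$ of the $r$ steps after $u$ are single, so at least $r/4$ are stale. This has probability at most $5^{-r}$.

Thus, with conditional probability at least $1/2$, we have $M=0$ and $\Gamma$ avoids $B_s$ from level $t+2s+2$ onwards. A given chain has at most $2s+2$ points $\gamma_t\in B_s$ with the latter property. Therefore $b_s\le4(s+1)m$, and \eqref{eq:extra} gives
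\begin{equation}\label{eq:inner}
\mE M=1-m+\mE(M-1)_+\le1-m/2.
\end{equation}

\smallskip\noindent{\it Levels outside $I$.}
We claim that $\mP(M=0\mid y\in\Gamma)\ge c$ for every $y\in S$ with $|y|\notin I$. Suppose that $y$ lies above $I$; the other case is symmetric. Put $\tau=1/(8K)$ and follow the chain down from $y$. We look for a step in $T$, in a coordinate not yet lowered, that starts above $I$ and at a level at most $(1-\tau)N$.

If $|y|\le(1-\tau)N$, the first step qualifies with probability $1-o(1)$. Otherwise, at most $\tau N+1$ coordinates have been lowered on reaching level $\lfloor(1-\tau)N\rfloor$. These coordinates, and those having an arc outside $T$, can absorb at most $N/8+o(n)$ further steps. So a qualifying step occurs above level $3N/4$.

After the first qualifying step, its coordinate stays unchanged down to the bottom of $I$ with probability at least $(1-C/n)^N\ge c$. Then $M=0$ by \eqref{eq:T}, which proves the claim. Consequently $\mP(\gamma_t\in S)\le Cm$ for $t\notin I$. Together with \eqref{eq:inner}, this gives
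\begin{equation}\label{eq:final}
\mu(S)=\sum_tp(t)\mP(\gamma_t\in S)\le(1-m/2)w(G)+Cme^{-cn}\le(1-m/4)w(G).
\end{equation}

\smallskip\noindent{\it Strict inequality.}
Take $x$ as in \eqref{eq:strict} with $|x|\pm2\in I$; this discards only an exponentially small measure. None of the points $x-f$, $x+e-f$, $x+e$ lies in $S$. The chain passes through all three with probability at least $cn^{-2}\mu(\{x\})/w(G)$. With conditional probability at least $1/2$, the next steps on the two sides are in $T$, use new coordinates, and these coordinates do not recur within $I$. Comparison with $x$ then gives $M=0$. Each chain arises from at most $N$ points $x$, so $m\ge cn^{-3}$. Now apply \eqref{eq:final}.
\end{proof}

\section{Small ball inequalities in boxes}\label{sec:box}

Throughout this section, $S\subseteq G$ is admissible and has $o(n^2)$ negative pairs. We first bound $\mu(S)$ asymptotically, and then verify \eqref{eq:T} for sets that nearly attain the bound.

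Suppose first that $S$ is regular. For large $B$ there is a coordinate $i_0$ each of whose arcs $e$ is $B$-good and belongs to only $o(n)$ negative pairs $(e,f)$. Let $J_0$ consist of $i_0$ and the coordinates of all these arcs $f$, so that $|J_0|=o(n)$. For each value $a$ of $x_{i_0}$, choose an arc $e(a)$ with endpoint $a$, and define
$$
g(x)=g_{e(x_{i_0})}(x),\qquad S_D=S\cap\{|g|\le D\}.
$$
Then $\nu(S_D)\ge1-C/D$. Once the coordinates in $J_0$ are fixed, $g$ is additive with positive weights. By Lemma~\ref{lem:good}, after passing to a subsequence, all but $o(n)$ of these weights exceed a constant $\eta>0$.

Let $J\supseteq J_0$ be any set of $o(n)$ coordinates. Let $G'$ be the box formed by the other coordinates, with level distribution $p'$ and top level $N'$. Note that $w(G')=(1+o(1))w(G)$. Choose the values $z$ of the coordinates in $J$ uniformly, and independently run the chain of Lemma~\ref{lem:chain} in $G'$. We regard its points $\gamma_t$ as points of $G$ by adjoining $z$.

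Call $t$ {\it central} if $N'/4\le t\le3N'/4$. Call the chain {\it $R$-generic at $t$} if the $R$ steps before and the $R$ steps after $\gamma_t$ lie in different coordinates, contain no negative pair, and each increase $g$ by at least $\eta$. For fixed $R$ and central $t$, this has probability $1-o(1)$ given any value of $\gamma_t$, by Lemma~\ref{lem:chain}.

If $R>2D/\eta$, the chain is $R$-generic at $t$, and $\gamma_t\in S_D$, then $\gamma_t$ is the only point of $S_D$ on the chain. Points within $R$ steps are excluded by \eqref{eq:obs}, and more distant points by the growth of $g$. Since $\mu(S_D)=\sum_tp'(t)\mP(\gamma_t\in S_D)$, it follows that, for each fixed $D$,
\begin{equation}\label{eq:cross}
(1-C/D)\mu(S)\le\mE\max\{p'(t):\gamma_t\in S_D\}+o(n^{-1/2}),
\end{equation}
where the maximum of the empty set is $0$.

\begin{lem}\label{lem:asym}
Every admissible set with $o(n^2)$ negative pairs satisfies $\mu(S)\le(1+o(1))w(G)$.
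\end{lem}

\begin{proof}
Suppose that $\mu(S)\ge(1+c)w(G)$ along a subsequence. By Lemmas~\ref{lem:reg} and~\ref{lem:local}, we may assume that $S$ is regular, at the cost of decreasing $c$. This contradicts \eqref{eq:cross} for large $D$.
\end{proof}

In the next two lemmas we assume that $\mu(S)\ge(1-o(1))w(G)$. Lemma~\ref{lem:asym}, applied after fixing $o(n)$ coordinates, shows that $S$ is then regular. We work along the subsequence chosen above. From \eqref{eq:cross} we obtain
\begin{gather}
\mP(\Gamma\cap S_D=\emptyset)\le C/D+o(1),\label{eq:miss}\\
\mP\big(\gamma_t\in S\text{ for some $t$ with }p'(t)\ge w(G')/2\big)=1-o(1).\label{eq:hit}
\end{gather}
For $x\in S$, let $\kappa_e(x)$ be the number of arcs $f$, outside the coordinate of $e$, such that $x+e-f$ is defined and is not in $S$.

\begin{lem}\label{lem:swap}
We have $\sum_e\mE_\nu\kappa_e=o(n^2)$.
\end{lem}

\begin{proof}
Take $J=J_0$, and fix $D\ge1$ and $R>2D^2/\eta+1$. For central $t$, let $E_t$ be the following event: $\gamma_t\in S_D$, the chain is $R$-generic at $t$, and interchanging the two steps adjacent to $\gamma_t$ replaces $\gamma_t$ by a point outside $S$. On $E_t$, the resulting chain $\Gamma^*$ avoids $S_{D^2}$. By Lemma~\ref{lem:chain}, its probability is at least a constant times that of the original chain.

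Suppose that the same $\Gamma^*$ arises from levels $t<t'$. Then $g(\gamma^*_{t+1})\ge-D$ and $g(\gamma^*_{t'-1})\le D$. Each of the $R-1$ steps after $\gamma^*_{t+1}$ increases $g$ by at least $\eta$, so $t'-t\le2+2D/\eta$. Hence \eqref{eq:miss} gives
$$
\sum_t\mP(E_t)\le CD\,\mP(\Gamma\cap S_{D^2}=\emptyset)\le C/D+o(1).
$$
On the other hand, for $x\in S_D$ on a central level $t$, Lemma~\ref{lem:chain} gives
$$
\mP(E_t\mid\gamma_t=x)\ge cn^{-2}\sum_e\kappa_e(x)-o(1).
$$
Moreover, $\mP(\gamma_t=x)\ge\mu(\{x\})/w(G')\ge(1-o(1))\nu(\{x\})$. The remaining points of $S$ have $\nu$-measure at most $C/D+o(1)$. Therefore $n^{-2}\sum_e\mE_\nu\kappa_e\le C/D+o(1)$, and $D$ is arbitrary.
\end{proof}

\begin{lem}\label{lem:agree}
There is a set $T$ containing all but $o(n)$ arcs such that, for large $n$, we have $\sigma(e_1,f)=\sigma(e_2,f)$ whenever $e_1,e_2\in T$ and the arcs $e_1,e_2,f$ lie in three different coordinates.
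\end{lem}

\begin{proof}
Let $\varepsilon_n\to0$ sufficiently slowly. Let $T$ consist of the arcs $e$ such that $\mE_\nu\kappa_e\le\varepsilon_nn$ and $g_e$ has at most $\varepsilon_nn$ negative weights. By Lemma~\ref{lem:swap}, it contains all but $o(n)$ arcs.

Given $e_1,e_2,f$, form $J$ by adding to $J_0$ their three coordinates and every coordinate in which $g_{e_1}$ or $g_{e_2}$ has a negative weight. Condition $z$ to be at the lower endpoints of $e_1,e_2,f$, an event of probability at least $K^{-3}$. In this proof we write the points of the chain as $(z,\gamma_t)$, with $\gamma_t\in G'$.

By \eqref{eq:hit}, with probability $1-o(1)$ there are $t,t'$ with $p'(t),p'(t')\ge w(G')/2$ such that
$$
(z,\gamma_t)\in S,\qquad (z+f,\gamma_{t'})\in S.
$$
Such levels are central, and a point $x\in S$ on one of them is visited with probability at most $C\nu(\{x\})$. By Lemma~\ref{lem:chain} and the definition of $T$, with probability $1-o(1)$ we also have
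$$
(z+e_l,\gamma_{t-1})\in S,\qquad (z+f+e_l,\gamma_{t'-1})\in S\qquad(l=1,2).
$$
Fix an outcome with all these properties. Adjacent points cannot both lie in $S$, so $t\ne t'$. For $l=1,2$, the sequence $h(r)=g_{e_l}(z,\gamma_r)$ is increasing, and \eqref{eq:adm} gives
$$
h(t-1)<0<h(t),\qquad h(t'-1)<-g_{e_l}[f]<h(t').
$$
It follows that $\sigma(e_l,f)=\sgn(t-t')$, which does not depend on $l$.
\end{proof}

Lemma~\ref{lem:agree} and Proposition~\ref{prop:sperner} together give the exact inequality for boxes.

\begin{thm}\label{thm:box}
Let $S\subseteq G$ be admissible with $o(n^2)$ negative pairs. Suppose that for every arc $f$ there are at least $cn$ arcs $e$ with $\sigma(e,f)=1$. Then $\mu(S)\le w(G)$ for large $n$. If there is at least one negative pair, then $\mu(S)\le(1-n^{-4})w(G)$ for large $n$.
\end{thm}

\begin{proof}
A sequence of counterexamples satisfies $\mu(S)\ge(1-o(1))w(G)$, so Lemma~\ref{lem:agree} applies along a subsequence. Let $e_1\in T$, and let $f$ lie in another coordinate. By hypothesis, some $e_2\in T$ in a third coordinate has $\sigma(e_2,f)=1$. Hence $\sigma(e_1,f)=1$, and \eqref{eq:T} follows from \eqref{eq:obs}. If $(e,f)$ is a negative pair, then \eqref{eq:strict} follows from \eqref{eq:obs2} and regularity. Proposition~\ref{prop:sperner} now gives a contradiction.
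\end{proof}

\section{Small ball inequalities in normed spaces}\label{sec:norm}

We return to arbitrary graphs. Fix $0<\delta\le1/2$ and put $K=4(\lfloor1/\delta\rfloor+1)$. Assume that every independent set of $H_i$ has at most $\alpha_i|\Omega_i|$ vertices, where $\delta\le\alpha_i\le1/2$.

Call a partition of $\Omega_i$ into directed paths of $H_i$ {\it efficient} if each path has at most $K$ vertices, and at most $\alpha_i|\Omega_i|$ paths have fewer than $K/2$ vertices. The Gallai--Milgram theorem \cite{GM} states that the vertices of a finite directed graph with independence number $a$ can be partitioned into at most $a$ directed paths. Any path with more than $K$ vertices can be cut into pieces with between $K/2$ and $K$ vertices. So every orientation of $H_i$ has an efficient partition.

A partition determines a random path, namely the one containing a uniformly chosen vertex. Let $\mathcal P_i$ be the convex hull of the laws of the random paths determined by efficient partitions. If $P_i$ has its law in $\mathcal P_i$, then a uniform vertex of $P_i$ is uniform in $\Omega_i$, and $L_i=|P_i|$ satisfies
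\begin{equation}\label{eq:length}
L_i\le K,\qquad \mE\big[L_i^{-1}1_{\{L_i<K/2\}}\big]\le\alpha_i.
\end{equation}
In particular, $\mP(L_i=1)\le1/2$. For independent such paths, $G=P_1\times\cdots\times P_n$ is a random box once we omit the coordinates with $L_i=1$. Its dimension $d$ satisfies $\mP(d<n/4)\le e^{-cn}$. Writing $\mu_G$ for the uniform measure on $G$, we have
\begin{equation}\label{eq:avg}
\mu(S)=\mE\mu_G(S)\qquad\text{for every }S\subseteq\textstyle\prod_i\Omega_i.
\end{equation}

The first part of the following proof is the convexity argument of \cite{Jus,JK}. The second part extracts enough slack to pay for the boxes of small dimension.

\begin{lem}\label{lem:convex}
For large $n$ and any laws in the sets $\mathcal P_i$,
$$
\mE w(G)+\mP(d<n/4)\le\mP\big(Y_1+\cdots+Y_n\in\{0,\tfrac12\}\big).
$$
\end{lem}

\begin{proof}
Let $\lambda_i$ be the law of $L_i$, and let $\lambda_i^*$ be the law of $L$ in the definition of $Y(\alpha_i)$. Given the $L_i$, we have $w(G)=\mP(\sum_iU_{L_i}\in\{0,\frac12\})$, with independent summands. So $\mE w(G)$ is a multilinear function $\Phi(\lambda)$, and the right side is $\Phi(\lambda^*)$.

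Consider any laws satisfying \eqref{eq:length}. Fix $i$ and put $k=\lfloor1/\alpha_i\rfloor\ge2$. Given the $L_j$ for $j\ne i$, let $p_1\ge p_2\ge\cdots$ be the masses of $\sum_{j\ne i}U_{L_j}$. They sit at distances $a_1\le a_2\le\cdots$ from $0$, where $(a_r)$ is either $0,1,1,2,2,\dots$ or $\frac12,\frac12,\frac32,\frac32,\dots$. Except on an event of probability $e^{-cn}$, Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:parabola}
p_r=p_1-(a_r^2-a_1^2+o(1))\zeta\quad(r\le K),\qquad\text{where }\zeta\asymp n^{-3/2}.
\end{equation}
Also $w(G)=(p_1+\cdots+p_{L_i})/L_i$. Define
$$
A=\sum_{r\le k}(p_r-p_{k+1})\ge0,\qquad \psi(l)=A1_{\{l<K/2\}}+lp_{k+1}-\sum_{r\le l}p_r.
$$
Then $\psi(k)=\psi(k+1)=0$, and $\psi(l)\ge0$ for $l<K/2$. For $l\ge K/2\ge2(k+1)$ we have
$$
\frac1l\sum_{r\le l}a_r^2\ge\frac{l^2-1}{12}>\frac{(k+1)^2}4\ge a_{k+1}^2,
$$
so $\mE\psi(l)\ge cn^{-3/2}$ by \eqref{eq:parabola}. By \eqref{eq:length}, replacing the law of $L_i$ by $\lambda_i^*$ therefore increases $\Phi$ by at least $\sum_l\mP(L_i=l)\mE\psi(l)/l$, a sum of nonnegative terms.

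Put $\Delta=\Phi(\lambda^*)-\Phi(\lambda)$ and $\bar\lambda_j=(\lambda_j+\lambda_j^*)/2$. Moving from $\lambda$ to $\bar\lambda$ and then to $\lambda^*$, one coordinate at a time, we obtain for every $i$
\begin{equation}\label{eq:slack}
\Delta\ge\sum_l\bar\lambda_i(l)\,\mE\psi(l)/l,
\end{equation}
where the other lengths now have laws $\bar\lambda_j$. Let $q_i=\lambda_i(1)$. We claim that
\begin{equation}\label{eq:qq}
\Delta\ge cn^{-3/2}q_iq_j\qquad(i\ne j).
\end{equation}
Note that $\psi(1)\ge p_2-p_{k+1}$. If $\alpha_i\le1/3$, then $k\ge3$, and \eqref{eq:qq} follows from \eqref{eq:parabola} and \eqref{eq:slack}. By symmetry we may thus assume that $\alpha_i,\alpha_j>1/3$.

Then $\psi(l)\ge p_3-p_5$ for $5\le l<K/2$, so \eqref{eq:slack} for the index $j$ gives $\Delta\ge cn^{-3/2}\lambda_j([5,K])$. This proves \eqref{eq:qq} unless $\lambda_j([5,K])\le q_j$. In that case, the inequality $\alpha_j\ge q_j+\lambda_j(3)/3$ yields
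$$
\lambda_j^*(2)=6\alpha_j-2\ge 2q_j-2\lambda_j(\{2,4\}).
$$
Hence $\bar\lambda_j$ gives mass at least $q_j/2$ both to the even and to the odd integers. Conditionally on the lengths other than $L_i$ and $L_j$, the $a_r$ are therefore half-integers with probability at least $q_j/2$. By \eqref{eq:parabola}, $\mE(p_2-p_3)\ge cn^{-3/2}q_j$. So \eqref{eq:qq} follows from \eqref{eq:slack} in this case too.

Finally, $d<n/4$ requires two coordinates with $L_i=L_j=1$. Conditioning on such a pair gives $\mP(d<n/4)\le e^{-cn}\sum_{i\ne j}q_iq_j\le\Delta$.
\end{proof}

For a choice of laws in $\prod_i\mathcal P_i$, let $\omega(e)$ be the probability that the arc $e$ is traversed, in its given direction, by the path in its coordinate. The arcs of each coordinate have total $\omega$-mass between $1/2$ and $K$. We give a pair $(e,f)$ the mass $\omega(e)\omega(f)$. The next lemma produces laws for which the random box almost always meets the hypotheses of Theorem~\ref{thm:box}.

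\begin{lem}\label{lem:orient}
Let $S\subseteq\prod_i\Omega_i$ be admissible with $\mu(S)\ge c/\sqrt n$. For large $n$, the laws can be chosen so that the negative pairs have total mass $o(n^2)$, and
$$
\omega\{e:\sigma(e,f)=1\}\ge n/5\quad\text{for every arc $f$ with }\omega(f)>0.
$$
\end{lem}

\begin{proof}
First take arbitrary laws. Let $W$ count the triples $(e_0,e,f)$ of arcs of $G$, in different coordinates, with $\sigma(e,f)\ne\sigma(e_0,e)\sigma(e_0,f)$. By \eqref{eq:avg} and Lemma~\ref{lem:crude}, with probability at least $c$ we have $d\ge n/4$ and $\mu_G(S)\ge c/\sqrt n$. On this event $W=o(n^3)$, by Proposition~\ref{prop:rank}. Changing one path changes $W$ by $O(n^2)$, so $W$ has variance $O(n^5)$. It follows that $\mE W=o(n^3)$. By averaging over $e_0$, there are signs $s(e)$ such that
\begin{equation}\label{eq:global}
\sigma(e,f)=s(e)s(f)\quad\text{outside a set of pairs of mass }o(n^2).
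\end{equation}

Next we show that one choice of signs serves for all laws. Fix reference laws, with masses $\omega_0$ and signs $s_0$ satisfying \eqref{eq:global}. Define
$$
s^*(f)=\sgn\sum_e\omega_0(e)s_0(e)\sigma(e,f),
$$
taking $s^*(f)=1$ if the sum vanishes. Given other laws with masses $\omega$, let $s$ satisfy \eqref{eq:global} for the averaged laws, whose masses are $(\omega+\omega_0)/2$. After a global change of sign, $s=s_0$ outside $\omega_0$-mass $o(n)$. Thus, for $f$ outside $\omega$-mass $o(n)$, the sum defining $s^*(f)$ equals $s(f)\sum_e\omega_0(e)+o(n)$, and so $s^*(f)=s(f)$. Therefore \eqref{eq:global} holds with $s=s^*$, uniformly over all laws.

Now put
$$
b_\omega(f)=\sum_e\omega(e)s^*(e)\sigma(e,f).
$$
To a point of the polytope $\prod_i\mathcal P_i$ with masses $\omega$, assign the set of all points of the polytope that use only arcs with $b_\omega(f)\ge0$. This set is convex. It is nonempty, because $b_\omega(f)$ changes sign when $f$ is reversed, and every orientation has an efficient partition. The assignment has a closed graph, since $b_\omega(f)$ is continuous in $\omega$. By Kakutani's fixed point theorem, there are laws such that $b_\omega(f)\ge0$ whenever $\omega(f)>0$.

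For $f$ outside $\omega$-mass $o(n)$, we have $b_\omega(f)=s^*(f)\sum_e\omega(e)+o(n)$ by \eqref{eq:global}. So at the fixed point, $s^*=1$ outside mass $o(n)$. The first assertion now follows from \eqref{eq:global}. Moreover, every $f$ with $\omega(f)>0$ satisfies
$$
\sum_e\omega(e)\sigma(e,f)\ge b_\omega(f)-o(n)\ge-o(n).
$$
The arcs outside the coordinate of $f$ have mass at least $(n-1)/2$, so the second assertion follows as well.
\end{proof}

We are ready for the combinatorial form of our inequality.

\begin{prop}\label{prop:graph}
For $n\ge n_0(\delta)$, every admissible set $S\subseteq\prod_i\Omega_i$ satisfies
$$
\mu(S)\le\mP\big(Y_1+\cdots+Y_n\in\{0,\tfrac12\}\big).
$$
\end{prop}

\begin{proof}
The right side is at least $c/\sqrt n$, so we may assume that $\mu(S)\ge c/\sqrt n$. Use the laws of Lemma~\ref{lem:orient}. Let $Z$ be the number of negative pairs in $G$, so that $\mE Z=o(n^2)$. Call $G$ {\it typical} if $d\ge n/4$, $Z\le\mE Z+n^{7/4}$, and for each arc $f$ of $G$ at least $n/6$ arcs $e$ of $G$ satisfy $\sigma(e,f)=1$. By Theorem~\ref{thm:box}, a typical box satisfies
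$$
\mu_G(S)\le w(G)-cn^{-9/2}1_{\{Z\ge1\}}.
$$

Given any values of two of the paths, $G$ is atypical with probability at most $e^{-c\sqrt n}$. For the condition on $Z$, this follows from the bounded differences inequality, since one path changes $Z$ by $O(n)$. For the other conditions it follows from Hoeffding's inequality, where for the last one we also condition on the path containing $f$ and take a union bound. Summing over negative pairs gives
$$
\mP(Z\ge1,\ G\text{ atypical})\le e^{-c\sqrt n}\,\mE Z\le K^2n^2e^{-c\sqrt n}\,\mP(Z\ge1).
$$
Thus the deficit of the typical boxes with $Z\ge1$ outweighs the whole contribution of the atypical ones:
$$
\mE\big[(\mu_G(S)-w(G))1_{\{Z\ge1\}}\big]\le0.
$$
A box with $Z=0$ and $d\ge n/4$ is always typical. Hence \eqref{eq:avg} gives $\mu(S)\le\mE w(G)+\mP(d<n/4)$, and Lemma~\ref{lem:convex} completes the proof.
\end{proof}

Propositions~\ref{prop:equiv} and~\ref{prop:graph} yield the main theorem.

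\begin{thm}\label{thm:main}
For every $0<\delta\le1/2$ there is $n_0(\delta)$ with the following property. Let $n\ge n_0(\delta)$ and $\alpha_1,\dots,\alpha_n\in[\delta,1/2]$. If $X_1,\dots,X_n$ are independent random vectors in a separable normed space and $Q(X_i)\le\alpha_i$ for all $i$, then
$$
Q(X_1+\cdots+X_n)\le\mP\big(Y_1+\cdots+Y_n\in\{0,\tfrac12\}\big).
$$
\end{thm}

\begin{proof}
Let $\diam F<1$, and choose $\eta>0$ with $\diam F+2n\eta<1-3\eta$. By separability, there is a countably valued function $X_i'$ of $X_i$ with $\|X_i-X_i'\|\le\eta$. For a large integer $m$, take $\lfloor m\mP(X_i'=a)\rfloor$ copies of each value $a$. Complete this multiset to a multiset $\Omega_i$ of size $m$ by adding points at distance at least $1$ from each other and from the previous ones. Let $H_i$ join the pairs at distance at least $1-3\eta$.

An independent set is either one added point, or a set of original points whose closed $\eta$-neighborhood has diameter less than $1$. In both cases it has at most $\alpha_im$ elements. Let $S$ be the set of tuples whose sum is within distance $n\eta$ of $F$. By Proposition~\ref{prop:equiv}, applied after rescaling the norm, $S$ is admissible. Moreover, $\liminf_{m\to\infty}\mu(S)\ge\mP(\sum_iX_i\in F)$. The theorem follows from Proposition~\ref{prop:graph}.
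\end{proof}

\section{Discussion of tightness}\label{sec:tight}

A set of diameter less than $1$ contains at most one atom of $U_l$, so $Q(Y(\alpha))\le\mE L^{-1}=\alpha$. Hence Theorem~\ref{thm:main} holds with equality for $X_i=Y_iu$, where $u$ is any unit vector. The bound is therefore the exact maximum in every nonzero normed space.

The restriction on $n$ cannot be removed, even in the setting of Jones. For even $k$, the largest atom of a sum of three independent copies of $U_k$ has mass $3/(4k)$. The cyclic Latin square of prime order gives a larger value.

\begin{thm}\label{thm:counter}
Let $k\ge4$ be such that $k+1$ is prime, and let $d=3\binom k2$. There are independent random vectors $X_1,X_2,X_3$ in $\ell_\infty^d$, each uniform on $k$ points at mutual distances at least $1$, such that
$$
Q(X_1+X_2+X_3)\ge\frac{k^2-k+1}{k^3}>\frac3{4k}.
$$
\end{thm}

\begin{proof}
Let $p=k+1$. Let each $H_i$ be the complete graph on $\mZ_p\setminus\{0\}$, and let
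$$
S=\{(x_1,x_2,x_3): x_1+x_2+x_3=1\}.
$$
Exactly $k-1$ pairs of nonzero residues have sum $1$, so $|S|=k^2-k+1$. By Proposition~\ref{prop:equiv}, it suffices to show that $S$ is admissible.

By symmetry, consider an arc $(a,b)$ in the first coordinate. Form the bipartite graph on two copies of $\mZ_p$ that joins $x_2$ to $x_3$ when $x_2+x_3\in\{1-a,1-b\}$. Since $a-b$ generates $\mZ_p$, this graph is a single cycle. Deleting the two zero vertices leaves a forest. On a forest, one can assign numbers to the vertices so that their sums along the edges take any prescribed values. So there is an additive function of $(x_2,x_3)$ that equals $1$ when $x_2+x_3=1-a$ and $-1$ when $x_2+x_3=1-b$. This proves \eqref{eq:adm}.
\end{proof}

For $k=4$ this puts $13$ of the $64$ sums in a set of diameter less than $1$ in $\ell_\infty^{18}$, whereas the maximum on the line is $12$. For large $k$, the sum of the three vectors is almost as concentrated as a single summand.

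\section{Applications}\label{sec:app}

\subsection{The problems of Leader--Radcliffe and Jones}

Taking $\alpha_i=1/2$ in Theorem~\ref{thm:main} gives the conjecture of Leader and Radcliffe for long sums.

\begin{coro}
There is an absolute constant $n_0$ such that, for $n\ge n_0$, any independent random vectors in a separable normed space with $Q(X_i)\le1/2$ satisfy
$$
Q(X_1+\cdots+X_n)\le2^{-n}\binom n{\lfloor n/2\rfloor}.
$$
\end{coro}

Taking $\alpha_i=1/k_i$ and uniform distributions answers the question of Jones for long sums, and allows sets of different sizes.

\begin{coro}
Let $n\ge n_0(1/k)$. Let $A_1,\dots,A_n$ be subsets of a normed space, where $A_i$ consists of $k_i$ points at mutual distances at least $1$ and $2\le k_i\le k$. The number of tuples in $A_1\times\cdots\times A_n$ whose sum lies in a given set of diameter less than $1$ is at most the largest coefficient of $\prod_i(1+z+\cdots+z^{k_i-1})$.
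\end{coro}

\subsection{Concentration functions}

Recall the concentration function $Q(X,F)=\sup_x\mP(X\in x+F)$ studied in \cite{LM}.

\begin{coro}
Let $F$ be a nonempty bounded open convex subset of $\mR^d$. Let $n\ge n_0(\delta)$ and $\alpha_i\in[\delta,1/2]$. If $X_1,\dots,X_n$ are independent and $Q(X_i,F-F)\le\alpha_i$, then
$$
Q(X_1+\cdots+X_n,F)\le\mP\big(Y_1+\cdots+Y_n\in\{0,\tfrac12\}\big).
$$
If $F$ is an open cube, the weaker assumption $Q(X_i,F)\le\alpha_i$ suffices, and the bound is then attained in every dimension.
\end{coro}

\begin{proof}
Use the norm whose open unit ball is $F-F$. Each translate of $F$ is an increasing union of compact sets of diameter less than $1$, and each set of diameter less than $1$ lies in a translate of $F-F$. Hence $Q(X,F)\le Q(X)\le Q(X,F-F)$. If $F$ is a cube, each set of diameter less than $1$ lies in a translate of $F$ itself, so $Q(X,F)=Q(X)$. Now apply Theorem~\ref{thm:main}.
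\end{proof}

\end{document}
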